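\documentclass[aps,prd,amsmath,amssymb,onecolumn,nofootinbib,notitlepage]{revtex4-1}

\newcommand{\dd}{{\rm d}}
\newcommand{\Vone}{{\cal V}_{1L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cW}{{\cal W}}
\newcommand{\Str}{{\rm Str}\,}

\begin{document}

\title{Positive Vacuum Energy from Exact Mode Sums on the Warped Teardrop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop potential of hyper, gauge and massive multiplets on the one-brane `teardrop' of six-dimensional gauged supergravity is computed exactly in the brane tension and the multiplet mass, with its finite part. Earlier estimates, inferred from the unwarped rugby ball, gave a negative vacuum energy of fifth order in the tension and left the massless case open. We find that: i) massless hypermultiplets and gauge multiplets contribute a logarithmically enhanced, back-reacted vacuum energy of Kaluza-Klein size which is positive for every positive tension; ii) the effect begins at second order in the tension, and the bulk divergences do not cancel; iii) a heavy multiplet also contributes positively once the opening angle of the cone is less than $2\pi(3-2\sqrt2)$. The wrong sign is therefore not an intrinsic feature of the teardrop. Loops of the gravity sector are not included, and the classical tuning imposed by flux quantization remains.
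\end{abstract}

\maketitle

\section{Introduction}

An account of the cosmological constant has to explain why large contributions to it are absent \cite{Weinberg}, and it has to produce a remainder of the right size and sign. Two supersymmetric, micron-sized extra dimensions are attractive for the second task, because their Casimir energy lies near the observed scale \cite{Towards}. Its sign can only be found by calculation.

In \cite{Accidental}, the divergent part of this energy was computed for matter multiplets on the unwarped rugby ball. The results were carried over to warped geometries with two unequal branes in \cite{Distributed}, and to the one-brane teardrop by Williams \cite{Williams}. For a multiplet of mass $m$ on a teardrop of radius $r$, the latter obtained
\begin{equation}\label{old}
\rho_V\simeq-\frac{\epsilon^5\,(mr)^2}{4(4\pi r^2)^2}\,\ln\frac{\mu}{m}\,,
\end{equation}
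where $\epsilon$ is proportional to the tension and $\mu$ is the ultraviolet scale. This estimate requires $mr\gg1$ and has the wrong sign. The contribution of massless multiplets, including its sign, is left open in both \cite{Distributed} and \cite{Williams}, although anomaly cancellation requires hundreds of them.

The mode sums can instead be done on the warped background itself. The radial equations for gauge fields and fermions were solved by Parameswaran, Randjbar-Daemi and Salvio \cite{PRS}, and Minamitsuji \cite{Minamitsuji} evaluated the zeta function of a single neutral scalar numerically. Our starting point is the observation that, when one pole is smooth, the sum over angular momentum is a finite geometric series. This makes complete supermultiplets tractable by hand.

The classical picture has also changed since \cite{Williams}. It was shown in \cite{NS,BDW} that four-dimensional flatness is guaranteed by scale-invariant brane couplings, rather than dilaton-independent ones, and that flux quantization is then a tuning. We adopt this corrected treatment, and make no claim to remove the tuning.

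This paper has three aims: i) to obtain the one-loop potential of each matter multiplet for any tension and mass; ii) to replace eq.~\eqref{old}, and to explain why it fails; iii) to determine the sign for massless multiplets. The main results are the coefficients \eqref{sH}--\eqref{sM} and the vacuum energies \eqref{heavy}, \eqref{light} and \eqref{lightsmall}.

Section \ref{sec:SS} describes the theory, and Section \ref{sec:TD} the teardrop and its response to a loop. Section \ref{sec:MS} performs the mode sums. Sections \ref{sec:M} and \ref{sec:L} apply them to massive and massless multiplets, and Section \ref{sec:C} gives a numerical estimate and lists what remains to be done.

\section{Salam-Sezgin Solution and Matter Multiplets}
\label{sec:SS}

In the conventions of \cite{Williams}, the background fields are governed by
\begin{equation}
S_{\rm bulk}=-\int\dd^6X\sqrt{-g}\left[\frac{R+\partial_M\phi\,\partial^M\phi}{2\kappa^2}+\frac{e^{-\phi}}{4g_R^2}F_{MN}F^{MN}+\frac{2g_R^2}{\kappa^4}e^\phi\right].
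\end{equation}
The supersymmetric solution \cite{SS} is flat space times a sphere carrying one unit of $U(1)_R$ flux. The dilaton takes an arbitrary value $\phi_0$, and the radius is
\begin{equation}\label{rdef}
r=\frac{\kappa}{2g_R}\,e^{-\phi_0/2}\,.
\end{equation}

We consider multiplets which do not mix with the background fields at quadratic order. Their fermions obey the minimally coupled Dirac equation, and their vectors have kinetic function $e^{-\phi}$ \cite{Accidental,PRS}. All squared masses are proportional to $e^\phi$. We write that of a scalar as $(m^2+X/r^2)\,e^{\phi-\phi_0}$, where $m^2=M^2e^{\phi_0}$ is common to the multiplet and the number $X$ does not depend on the background. With $q$ denoting $R$-charge, the multiplets are as follows.

\medskip\noindent{\em Hypermultiplet} ($H$): two complex scalars with $q=1$ and a Weyl fermion with $q=0$. The potential in eqs.~(2.5)--(2.6) of \cite{Accidental} gives $X=1/2$.

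\medskip\noindent{\em Gauge multiplet} ($G$): a neutral vector and a Weyl fermion with $q=1$.

\medskip\noindent{\em Massive multiplet} ($M$): a gauge multiplet which has eaten a hypermultiplet, through an expectation value that leaves $U(1)_R$ and the background intact. The Dirac mass requires both Weyl fermions to have $q=1$. The hyperscalars then have $q=1\pm1$, so the uneaten ones are a real scalar with $q=0$ and a complex scalar with $q=2$.

\medskip
The values $X_0$ and $X_2$ for these last two fields are fixed by Bose-Fermi degeneracy on the sphere. Let $Z=\sum_{k\ge0}(2k+1)e^{-tk(k+1)}$. The massive vector and the fermions have heat traces $5Z-2$ and $8Z-4$ (see Section \ref{sec:MS}), so
\begin{equation}
Z\,e^{-tX_0}+2(Z-1)\,e^{-t(X_2-1)}=3Z-2\,.
\end{equation}
The lowest level on the right is non-degenerate, which forces $X_0=0$ and then $X_2=1$. Thus $X=q/2$ for every scalar we need.

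\section{The Teardrop}
\label{sec:TD}

Place a brane at $\theta=0$, with opening angle $2\pi\alpha$ and $0<\alpha<1$. We use the abbreviations
\begin{equation}
\nu=\frac1{\sqrt\alpha}\,,\quad \omega=\nu^2\,,\quad \epsilon=\nu-1\,,\quad
\gamma=\frac{\omega-1}2\,,\quad \beta=\nu-\gamma=1-\frac{\epsilon^2}2\,,\quad v=\frac{\ln\omega}{\omega-1}\,.
\end{equation}
The solution \cite{GGP,Williams} is
\begin{gather}
\dd s^2=W^2\left[\eta_{\mu\nu}\dd x^\mu\dd x^\nu+r^2\left(\dd\theta^2+f^2\dd\varphi^2\right)\right],\qquad e^{\phi}=\frac{e^{\phi_0}}{W^2}\,,\label{metric}\\
w:=W^4=\nu\cos^2\frac\theta2+\frac1\nu\sin^2\frac\theta2\,,\qquad f=\frac{\sin\theta}{\nu w}\,,\qquad A_\varphi=-\frac{\cos^2(\theta/2)}{w}\,,
\end{gather}
with $r$ given by eq.~\eqref{rdef}. The gauge is regular at the smooth pole $\theta=\pi$. We write $\Sigma$ for the surface with metric $\dd\theta^2+f^2\dd\varphi^2$.

The bulk carries $\sqrt\alpha$ units of flux, so the brane must carry $\Phi=1-\sqrt\alpha$. For a scale-invariant brane, $\Phi$ and the tension $T$ are constants and $1-\alpha=\kappa^2T/2\pi$ \cite{NS}. Hence $\epsilon\simeq\kappa^2T/4\pi$ at small tension. (The older matching in \cite{Williams} gives $\kappa^2T/8\pi$. The mode sums, expressed in terms of $\alpha$, are the same in either case.)

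To convert a one-loop potential $\Vone(r)$ into four-dimensional curvature, we use the effective potential for $r$, as in \cite{BDW}. Let the tension differ from its flat value by an amount $\delta T$ of one-loop size. To first order, both perturbations are evaluated on the unperturbed family of solutions. Since $M_p^2=4\pi\sqrt\alpha\,r^2/\kappa^2$, the potential in the four-dimensional Einstein frame is
\begin{equation}\label{U}
U(r)\propto r^{-4}\left[\nu\,\delta T+\Vone(r)\right].
\end{equation}
A maximally symmetric solution has $U'=0$, which relates $r$ to $\delta T$. Its vacuum energy is the value of the bracket:
\begin{equation}\label{rho0}
\rho_V=\frac r4\,\frac{\dd\Vone}{\dd r}\,.
\end{equation}
Like \cite{Williams}, we take the ultraviolet scale to depend on the dilaton as the other masses do, $\mu=M_ge^{\phi_0/2}$. Then $mr$ and $\mu r$ are constants, $\Vone\propto r^{-4}$, and
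\begin{equation}\label{rho}
\rho_V=-\Vone\,.
\end{equation}
The prescription of \cite{Williams} differentiates only the explicit dependence on $m$. It agrees with eq.~\eqref{rho} for a term proportional to $m^4$, but halves a term $m^2/r^2$ and drops a term $1/r^4$. All three break scale invariance in the same way, and so all three contribute.

\section{Mode sums and renormalization}
\label{sec:MS}

Write the four-dimensional squared masses as $m^2+\lambda/r^2$, and let $S(t)=\sum(-)^Fe^{-t\lambda}$, summed over real degrees of freedom. We define the renormalized potential by
\begin{equation}\label{Vdef}
\Vone=-\frac1{2(4\pi r^2)^2}\,\frac{\dd}{\dd s}\left[\frac{(\mu r)^{2s}}{\Gamma(s)}\int_0^\infty\dd t\;t^{s-3}e^{-t(mr)^2}S(t)\right]_{s=0},
\end{equation}
continued from large $s$, with exactly massless modes omitted.

\subsection*{Spectrum}

The radial problems are of the type solved in \cite{PRS}. We rederive what is needed, in order to include the localized flux and to specify the boundary conditions. For a mode $e^{ib\varphi}$ of charge $q$,
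\begin{equation}
\cW:=\frac{b-qA_\varphi}{f}=\frac a2\cot\frac\theta2+\frac b2\tan\frac\theta2\,,\qquad a:=\omega b+q\nu\,.
\end{equation}
Here $b\in\mathbb Z$ for scalars, and $b\in\mathbb Z+\frac12$ for fermions in the polar frame.

\medskip\noindent{\em Scalars}

Because $wf\propto\sin\theta$ and $W^2e^\phi$ is constant, $\lambda$ is an eigenvalue of
\begin{equation}
-\frac1{\sin\theta}\,\partial_\theta\sin\theta\,\partial_\theta+\cW^2+\frac q2\,.
\end{equation}
We assume no direct coupling to the brane and require finite energy. The eigenfunctions are then $\sin^{|a|}\frac\theta2\,\cos^{|b|}\frac\theta2\,P_j^{(|a|,|b|)}(\cos\theta)$ with $j=0,1,\ldots$, and
\begin{equation}\label{scal}
\lambda=\left(j+\frac{1+|a|+|b|}2\right)^2-\frac{(a-b)^2}4+\frac{2q-1}4\,.
\end{equation}
Call the heat trace $K_q$. A real neutral scalar contributes $K_0$ to $S$, and a complex scalar contributes $2K_q$.

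\medskip\noindent{\em Fermions}

Conformal covariance reduces the problem to the Dirac operator on $\Sigma$, with constant mass $m$. After rescaling by $\sqrt f$, its square acts on the two components as
\begin{equation}
-\partial_\theta^2+\cW^2\pm\cW'=-\partial_\theta^2+\frac{a(a\mp1)}{4\sin^2(\theta/2)}+\frac{b(b\pm1)}{4\cos^2(\theta/2)}-\frac{(a-b)^2}4\,.
\end{equation}
The solutions are $\sin^A\frac\theta2\,\cos^B\frac\theta2\,P_j^{(A-1/2,B-1/2)}(\cos\theta)$, with
\begin{equation}\label{ferm}
\lambda=\left(j+\frac{A+B}2\right)^2-\frac{(a-b)^2}4\,.
\end{equation}
For the (upper, lower) components, regularity gives $B=(b+1,b)$ if $b>0$ and $B=(-b,1-b)$ if $b<0$. At the brane, the first-order equation pairs the exponents as $A=(a,a+1)$, normalizable for $a>-\frac12$, or as $A=(1-a,-a)$, normalizable for $a<\frac12$.

Both pairs are allowed in only one tower: $q=1$, $b=-\frac12$, $a=\beta-\frac12$, and only if $\nu<1+\sqrt2$. This is the familiar freedom of self-adjoint extension at a cosmic string \cite{KS,Gerbert}. We keep both scale-invariant choices, setting $\chi_F=1$ for the first pair and $\chi_F=0$ for the second. The choice $\chi_F=1$ retains the gaugino zero mode and has the Salam-Sezgin limit as $T\to0$. For $\nu\ge1+\sqrt2$ necessarily $\chi_F=0$.

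Let $D_q$ be half the heat trace of the squared Dirac operator. A six-dimensional Weyl fermion contributes $-4D_q$.

\medskip\noindent{\em Vectors}

In terms of the product metric in the square bracket of eq.~\eqref{metric}, the vector action is the Maxwell or Proca action with measure weighted by $w$. Let $\Delta_p=\dd\delta_w+\delta_w\dd$ be the weighted Hodge Laplacian on $p$-forms. As usual, the heat trace is that of $\Delta_1$ in six dimensions, less two scalars (Maxwell) or one scalar (Proca). The four non-compact components give $4K_0$. On $\Sigma$, with Gaussian curvature $\cK$,
\begin{equation}\label{weitz}
\Delta_1=-w^{-1}\nabla^mw\nabla_m+\cK-{\rm Hess}(\ln w)\,.
\end{equation}
Since $(\ln w)'=-\gamma f$, the Hessian is proportional to the metric, and $\Delta_1$ commutes with the Hodge star.

Every non-constant neutral scalar mode $\psi$ therefore gives two eigenforms, $\dd\psi$ and $*\dd\psi$, both bounded at the brane. They are independent, since $\dd\psi_1=*\dd\psi_2$ would make $\psi_1$ bounded and harmonic. They are also complete. If $u$ is orthogonal to all of them, then $wu$ is a square-integrable, closed and co-closed one-form. These conditions are conformally invariant, and the sphere has no such form other than zero.

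The internal components thus give $2(K_0-1)$. A massless vector contributes $4K_0-2$ and a massive one $5K_0-2$. Altogether,
\begin{equation}\label{mult}
S_H=4K_1-4D_0\,,\qquad S_G=4K_0-2-4D_1\,,\qquad S_M=6K_0+2K_2-2-8D_1\,.
\end{equation}

\subsection*{One-loop mode sums}

Set $\ell=j+\frac12+|b|$. In all but two towers, eqs.~\eqref{scal} and \eqref{ferm} become
\begin{equation}\label{lin}
\lambda=\ell\left(\ell+2\gamma|b|\pm q\nu\right)+c\,,
\end{equation}
with the upper sign for $b\ge0$. Here $c=(2q-1)/4$ for scalars and $c=0$ for fermions. At fixed $\ell$ this is linear in $|b|\le\ell-\frac12$, so the sum over $b$ is geometric. Let a bar denote the trace obtained by using eq.~\eqref{lin} for every tower. Then
\begin{align}
\bar D_q&=\sum_{\ell=1,2,\ldots}\cosh(q\nu t\ell)\,\frac{e^{-t\ell^2}-e^{-\omega t\ell^2}}{\sinh(\gamma t\ell)}\,,\label{Dq}\\
\bar K_q&=e^{(1-2q)t/4}\left[J_q-\tfrac12\Theta_{1/2}(q\nu)\right],\label{Kq}
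\end{align}
where
\begin{equation}\label{Jq}
J_q=\sum_{\ell=\frac12,\frac32,\ldots}\cosh(q\nu t\ell)\,\frac{e^{-t\ell^2}\cosh(\gamma t\ell)-e^{-\omega t\ell^2}}{\sinh(\gamma t\ell)}\,,\qquad
\Theta_x(p)=2\sum_{\ell=x,x+1,\ldots}e^{-t\ell^2}\sinh(pt\ell)\,.
\end{equation}

The first exceptional tower is the fermionic one with $\chi_F=1$. Its eigenvalues are $k(k+\beta)$ instead of $k(k-\beta)$, for $k\ge1$, together with a zero mode in one component. The second is the scalar tower with $q=2$, $b=-1$ when $\nu<2$, where $a=2\beta-1$ is positive. Its eigenvalues are $\ell(\ell+2\beta)+\frac34$ for $\ell\ge\frac12$, instead of $\ell(\ell-2\beta)+\frac34$ for $\ell\ge\frac32$. Setting $\chi_B=1$ for $\nu<2$ and $\chi_B=0$ otherwise, we have
\begin{align}
D_1&=\bar D_1+\chi_F\,\delta D\,,&\delta D&=\tfrac12-\Theta_1(\beta)\,,\label{dD}\\
K_2&=\bar K_2+\chi_B\,\delta K\,,&\delta K&=e^{-(1-\beta)t}-e^{-3t/4}\,\Theta_{1/2}(2\beta)\,.\label{dK}
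\end{align}
The other traces equal their barred versions. Eqs.~\eqref{mult}--\eqref{dK} are exact.

\subsection*{Gilkey-de Witt coefficients}

Appendix \ref{appA} expands these sums at small $t$. The $1/t$ terms cancel in each multiplet, leaving $S=s_0+s_1t+s_2t^2+\cO(t^3)$. For the hypermultiplet,
\begin{equation}\label{sH}
\begin{split}
s_0^H&=\tfrac12(\omega-4\nu+5)-v\,,\\
96\,s_1^H&=-\omega^3+19\omega^2-\omega-25-\frac4\omega-32\nu(\omega-1)+12v\,,\\
5760\,s_2^H&=3\omega^5-47\omega^4+294\omega^3-396\omega^2-54\omega+292-\frac{53}\omega+\frac{21}{\omega^2}\\
&\quad-96\nu(\omega-1)(2\omega-3)-60v\,.
\end{split}
\end{equation}
For the gauge multiplet, $S_G=\bar S_G-4\chi_F\,\delta D$, with
\begin{equation}\label{sG}
\begin{split}
\bar s_0^G&=\tfrac12(\omega-7)+v\,,\\
96\,\bar s_1^G&=-\omega^3+11\omega^2-9\omega-17+\frac4\omega+12v\,,\\
5760\,\bar s_2^G&=3\omega^5-43\omega^4+186\omega^3-144\omega^2-12\omega-142+\frac{113}\omega-\frac{21}{\omega^2}+60v\,.
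\end{split}
\end{equation}
For the massive multiplet, $S_M=\bar S_M+2\chi_B\,\delta K-8\chi_F\,\delta D$, with
\begin{equation}\label{sM}
\begin{split}
\bar s_0^M&=\omega-2\nu-1=-2\beta\,,\\
48\,\bar s_1^M&=-\omega^3+27\omega^2+31\omega-93-64\nu(\omega-1)+36v\,,\\
2880\,\bar s_2^M&=3\omega^5-75\omega^4+930\omega^3-600\omega^2-1263\omega+1335+\frac{30}\omega\\
&\quad-192\nu(\omega-1)(8\omega-7)-360v\,.
\end{split}
\end{equation}
Up to $\cO(t^3)$, the exceptional towers give
\begin{align}
\delta D&\simeq\frac12-\beta+\frac{\beta-\beta^3}6\,t+\frac{\beta-\beta^5}{60}\,t^2\,,\label{dDexp}\\
\delta K&\simeq1-2\beta-\frac{3-7\beta+4\beta^3}3\,t+\left[\frac{(1-\beta)^2}2-\frac{7\beta-15\beta^3+8\beta^5}{15}\right]t^2\,.
\end{align}

Subtracting the first three terms of $S$ in eq.~\eqref{Vdef} gives the full potential. For $z=(mr)^2>0$,
\begin{equation}\label{Vm}
\begin{split}
(4\pi r^2)^2\,\Vone={}&-\left(\frac{s_0z^2}2-s_1z+s_2\right)\ln\frac\mu m-\frac38s_0z^2+\frac12s_1z\\
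&-\frac12\int_0^\infty\frac{\dd t}{t^3}\,e^{-zt}\left[S-s_0-s_1t-s_2t^2\right],
\end{split}
\end{equation}
and for $m=0$,
\begin{equation}\label{V0}
(4\pi r^2)^2\,\Vone=-s_2\ln(\mu r)-\cF\,,\qquad
\cF=\frac12\int_0^\infty\frac{\dd t}{t^3}\left[S-s_0-s_1t-s_2t^2e^{-t}\right].
\end{equation}
Both integrals converge. The first is $\cO(1/z)$ at large $z$, which justifies neglecting the non-local part for heavy fields.

\subsection*{Small tension}

For $\epsilon\ll1$ and $\chi_F=\chi_B=1$, we can instead expand the eigenvalues at fixed $t$. This checks the coefficients above, and gives the finite parts in closed form.

Absorb the sign in eq.~\eqref{lin} into $q$, and put $L=\ell+q/2$ and $n=|b|+q/2$. Each eigenvalue is shifted from its value on the sphere by
\begin{equation}
\delta\lambda=\left(L-\frac q2\right)\left(2\gamma n-\frac{q\epsilon^2}2\right).
\end{equation}
The exceptional towers obey the same formula with $n=0$ and $q>0$. The zero modes cancel. The levels $k\ge1$ have the following signed multiplicities:
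\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & sphere value & $L$ & range of $n>0$ & $n>0$: $q=-2,\ldots,2$ & $n=0$: $q=0,1,2$\\ \hline
$H$ & $k^2$ & $k$ & $\frac12,\ldots,k-\frac12$ & $(0,4,-8,4,0)$ & none\\
$G$ & $k(k+1)$ & $k+\frac12$ & $1,\ldots,k$ & $(0,-4,8,-4,0)$ & $(4,-4,0)$\\
$M$ & $k(k+1)$ & $k+\frac12$ & $1,\ldots,k$ & $(2,-8,12,-8,2)$ & $(6,-8,2)$
\end{tabular}
\end{center}
For $n>0$ these are second and fourth differences in $q$. Summing $-t\,\delta\lambda+\frac12t^2\delta\lambda^2$ over each level gives, up to $\cO(\epsilon^3)$,
\begin{align}
S_H&\simeq\epsilon^2\sum_{k\ge1}\left[-2kt+\tfrac13k(4k^2-1)t^2\right]e^{-tk^2}
=\epsilon^2\left(-\frac13+\frac{t^2}{18}+\cdots\right),\label{eH}\\
S_G&\simeq-\tfrac23\epsilon^2t^2\sum_{k\ge1}k(k+1)(2k+1)\,e^{-tk(k+1)}
=\epsilon^2\left(-\frac23+\frac{2t^2}{45}+\cdots\right),\label{eG}\\
S_M&\simeq-\epsilon^2t\sum_{k\ge1}(2k+1)\,e^{-tk(k+1)}
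=\epsilon^2\left(-1+\frac{2t}3-\frac{t^2}{15}+\cdots\right).\label{eM}
\end{align}
All nine coefficients agree with the expansions of eqs.~\eqref{sH}--\eqref{sM}, once the exceptional towers are included.

The expansion may be performed inside the integrals \eqref{Vm} and \eqref{V0}. For $t\le1$ the remainder is $\cO(t^3)$ uniformly in $\nu$, together with its $\nu$-derivatives (Appendix \ref{appA}). For $t\ge1$ it suffices that the non-zero eigenvalues stay away from zero.

\section{Massive Multiplet Loop}
\label{sec:M}

For $mr\gg1$, eqs.~\eqref{rho} and \eqref{Vm} give
\begin{equation}\label{heavy}
\rho_V=\frac{s_0^M\,m^4}{32\pi^2}\left(\ln\frac{M_g}M+\frac34\right)-\frac{s_1^M\,m^2}{16\pi^2r^2}\left(\ln\frac{M_g}M+\frac12\right)+\cO\!\left(r^{-4}\right),
\end{equation}
where
\begin{equation}
s_0^M=-2\beta+(2\chi_B-4\chi_F)(1-2\beta)\,.
\end{equation}
On the branch connected to the sphere ($\nu<2$, $\chi_F=1$) this is exactly $s_0^M=-\epsilon^2$. The leading vacuum energy there is negative and proportional to $\epsilon^2m^4$. It exceeds eq.~\eqref{old} by a factor of order $(mr)^2/\epsilon^3$.

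For $\nu<1+\sqrt2$, the remaining cases are $s_0^M=2-6\beta$ with $\beta>\frac12$, and $s_0^M=-2\beta$ or $6\beta-4$ with $0<\beta\le\frac12$. All are negative. For $\nu>1+\sqrt2$, however, $s_0^M=\nu^2-2\nu-1$ is positive. Hence, for either choice of $\chi_F$, the leading term in eq.~\eqref{heavy} is positive precisely when
\begin{equation}
\alpha<3-2\sqrt2\simeq0.17\,.
\end{equation}
In this range the gaugino zero mode is not normalizable. A resolved brane may retain it as a bound state, which would belong with the brane's own fields. Any fixed number of such states of mass $m$ shifts $s_0^M$ by a constant, and so only moves the threshold.

The discrepancy with eq.~\eqref{old} is not a matter of conventions. One could instead model the massive multiplet by $S_G+S_H$, and require each spinor component separately to be bounded at the brane. At small tension this selects $A=(1-a,1+a)$ in the exceptional tower, so that $D_1=\bar D_1+\frac12\delta D-\frac14$. Then $s_0=0$, as in \cite{Williams}. But $s_1=\epsilon^2/3+\cO(\epsilon^3)$, whereas eq.~\eqref{old} needs $s_1\simeq\epsilon^5/2$.

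The argument of \cite{Williams} assumes that the bulk divergences cancel as they do on the sphere. The teardrop, however, has a dilaton gradient, which breaks supersymmetry locally. Appendix \ref{appC} shows that, whatever the boundary conditions,
\begin{equation}\label{bulk}
s_1^{M,\rm bulk}=\frac3{4\pi}\int_\Sigma\left(r^2W^2\,\Box\phi\right)^2=\epsilon^2+\cO(\epsilon^3)\,.
\end{equation}
The corresponding counterterm, $m^2(\Box\phi)^2$, vanishes on every rugby ball and cannot be inferred from that geometry.

\section{Massless Multiplet Loops}
\label{sec:L}

For $n_H$ hypermultiplets and $n_G$ gauge multiplets (not counting that of $U(1)_R$), eqs.~\eqref{rho} and \eqref{V0} give
\begin{equation}\label{light}
\rho_V=\frac{\left(n_Hs_2^H+n_Gs_2^G\right)\ln(\mu r)+n_H\cF_H+n_G\cF_G}{(4\pi r^2)^2}\,,\qquad \mu r=\frac{\kappa M_g}{2g_R}\gg1\,.
\end{equation}
Finite counterterms can shift the constants $\cF$, but not the coefficient of the logarithm. Appendix \ref{appB} proves that
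\begin{equation}\label{pos}
s_2^H>0\quad\hbox{and}\quad s_2^G>0\qquad\hbox{for all }0<\alpha<1\,,
\end{equation}
for either choice of $\chi_F$. The logarithmically enhanced vacuum energy is therefore positive for every positive tension, and the two kinds of multiplet never cancel.

At small tension the finite parts follow from eqs.~\eqref{eH} and \eqref{eG}. Write $\Gamma(s)^{-1}\int\dd t\,t^{s-3}S\simeq\epsilon^2\xi(s)$, so that $\cF\simeq\frac12\epsilon^2\xi'(0)$. Then
\begin{equation}
\xi_H=\left(\frac2{1-s}+\frac43\right)\zeta(2s-3)-\frac13\zeta(2s-1)\,,\qquad
\xi_G=-\frac23\sum_{k\ge1}N_k\,[k(k+1)]^{-s}\,,
\end{equation}
where $N_k=k(k+1)(2k+1)$.

To evaluate the last sum, replace $[k(k+1)]^{-s}$ by $\frac12[k^{-2s}+(k+1)^{-2s}]$, which gives $2\zeta(2s-3)+\zeta(2s-1)$. The remainder is
\begin{equation}
\sum_{k\ge1}N_k\,[k(k+1)]^{-s}\left\{1-\cosh\left[s\ln\left(1+\tfrac1k\right)\right]\right\}=\frac s{24}+\cO(s^2)\,.
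\end{equation}
Indeed, each term is $\cO(s^2)$, so only a pole of the sum contributes at order $s$. The expansion of $N_k\ln^2(1+1/k)$ in powers of $L=k+\frac12$ contains $-1/(6L)$, and $\sum L^{-1-2s}\simeq1/(2s)$. Thus
\begin{equation}
\cF_H\simeq\epsilon^2\left[\frac1{120}-\frac{\zeta'(-1)}3+\frac{10\,\zeta'(-3)}3\right],\qquad
\cF_G\simeq-\epsilon^2\left[\frac1{72}+\frac{2\,\zeta'(-1)}3+\frac{4\,\zeta'(-3)}3\right].
\end{equation}
With $\zeta'(-1)\simeq-0.16542$ and $\zeta'(-3)\simeq0.00538$, both are positive. To leading order in the tension,
\begin{equation}\label{lightsmall}
\rho_V\simeq\frac1{(4\pi r^2)^2}\left(\frac{\kappa^2T}{4\pi}\right)^2\left[n_H\left(\frac{\ln\mu r}{18}+0.081\right)+n_G\left(\frac{2\ln\mu r}{45}+0.089\right)\right].
\end{equation}

When $\Vone\propto r^{-4}$, a stationary point of eq.~\eqref{U} has $U''\propto-\rho_V$, so these de Sitter solutions are maxima along $r$. The sign \eqref{pos} also decides whether minima can exist if the ultraviolet physics instead fixes $\mu$ independently of the dilaton. The logarithm then runs with $r$, as in \cite{Minamitsuji,ABRS}. For massless matter,
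\begin{equation}
\Vone=-\frac{s_2\,y}{(4\pi r^2)^2}\,,\qquad y=\ln\frac r{r_*}\,,
\end{equation}
where $s_2$ is the total coefficient and $r_*$ absorbs the finite terms. Eqs.~\eqref{U} and \eqref{rho0} give
\begin{equation}
\rho_V=\frac{s_2\left(y-\frac14\right)}{(4\pi r^2)^2}\,,\qquad U''\propto s_2\,(3-8y)\,.
\end{equation}
A de Sitter minimum along $r$ is impossible for $s_2<0$. For $s_2>0$, as found here, it exists whenever $\delta T$ is chosen so that $\frac14<y<\frac38$.

\section{Conclusion}
\label{sec:C}

We have computed the one-loop potential of matter multiplets on the teardrop without expanding in the warping or in the inverse mass. It begins at second order in the tension. Massless multiplets contribute with the observed sign at every tension when the logarithm dominates, and heavy multiplets do so for sufficiently sharp cones.

For an estimate, take $r=1\,\mu{\rm m}$, so that $M_g=\kappa^{-1/2}\simeq12$ TeV. Take also $g_R=10^{-3}/M_g$ as in \cite{Williams}, so that $\mu r=500$. The smallest matter content allowed by the gravitational anomaly has $n_H=245$ and $n_G=0$ \cite{Accidental}. Eq.~\eqref{lightsmall} then gives
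\begin{equation}
\rho_V\simeq\left(2.3\times10^{-3}\,{\rm eV}\right)^4\left[\frac{T}{(2.5\,{\rm TeV})^4}\right]^2,
\end{equation}
which has the sign and size of the dark energy for a TeV-scale brane.

This is the contribution of the matter multiplets, and not a prediction for the total. We have not computed the coupled gravity, tensor and $U(1)_R$ multiplets, or the finite counterterms supplied by an ultraviolet completion. Heavy multiplets, if present, dominate by a factor of order $(mr)^4$ and are negative at small tension. Finally, a micron-sized stationary point requires $\delta T$ to be of order $\rho_V$, which is the tuning identified in \cite{NS}. The gravity sector is the natural next step, since its coefficient $s_2$ is all that is missing from the logarithmic term of the minimal model.

\appendix

\section{Details of the Small-$t$ Expansion}
\label{appA}

The sums $\bar D_q$ and $J_q$ both have the form
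\begin{equation}
\sum_{\ell=x,x+1,\ldots}g(\ell)\,,\qquad g(\ell)=\frac{e^{-t\ell^2}P(t\ell)-e^{-\omega t\ell^2}Q(t\ell)}{\gamma t\ell}\,,\qquad
Q(u)=\frac{\gamma u\cosh(q\nu u)}{\sinh\gamma u}\,.
\end{equation}
For $\bar D_q$ we have $x=1$ and $P=Q$. For $J_q$ we have $x=\frac12$ and $P=Q\cosh\gamma u$.

The function $\sqrt t\,g$ is an odd Schwartz function of $\sqrt t\,\ell$. It depends smoothly on $\sqrt t$ and $\nu$, including at $t=0$ and $\nu=1$. The Euler-Maclaurin formula therefore applies, with a remainder which is locally uniform in $\nu$ and may be differentiated in $\nu$:
\begin{equation}
\sum g(\ell)\sim\int_0^\infty g\,\dd\ell+\sum_n\frac{g^{(n)}(0)}{n!}\,\zeta(-n,x)\,.
\end{equation}
Writing $P=\sum P_ku^{2k}$ and $Q=\sum Q_ku^{2k}$, we obtain to all orders
\begin{equation}
\sum g\sim\frac1{\gamma t}\Bigg[\ln\nu+\sum_{k\ge1}\frac{(k-1)!}2\left(P_k-\frac{Q_k}{\omega^k}\right)t^k
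+\sum_{\substack{i,k\ge0\\ i+k\ge1}}\frac{(-1)^i}{i!}\,\zeta(1-2i-2k,x)\left(P_k-\omega^iQ_k\right)t^{i+2k}\Bigg].
\end{equation}
For $n=1,3,5$, the values of $\zeta(-n,x)$ are $-\frac1{12},\frac1{120},-\frac1{252}$ at $x=1$, and $\frac1{24},-\frac7{960},\frac{31}{8064}$ at $x=\frac12$.

It follows that $\bar D_q\sim v/t+\sum d_it^i$ and $J_q\sim v/t+\sum(d_i+e_i)t^i$, with
\begin{align}
d_0&=\frac{q^2}2-\frac{\gamma^2}{6\omega}-\frac16\,,\\
d_1&=(\omega+1)\left[\frac{q^4}{24}-\frac{q^2\gamma^2}{12\omega}+\frac{7\gamma^4}{360\omega^2}-\frac1{120}\right],\\
d_2&=(\omega^2+\omega+1)\left[\frac{q^6}{360}-\frac{q^4\gamma^2}{72\omega}+\frac{7q^2\gamma^4}{360\omega^2}-\frac{31\gamma^6}{7560\omega^3}-\frac1{756}\right]+\frac{q^2\omega}{120}-\frac{\gamma^2}{360}\,,\\
e_0&=\frac{\omega+1}8\,,\\
e_1&=\frac{q^2\omega\gamma}8-\frac{\omega^3-3\omega^2-7\omega-3}{384}\,,\\
e_2&=\frac{q^4\omega^2\gamma-q^2\omega\gamma^3}{48}-\frac{q^2\omega}{64}+\frac{\omega^5-5\omega^4+10\omega^3+20\omega^2+19\omega+15}{7680}\,.
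\end{align}
The same method gives
\begin{equation}
\Theta_x(p)=p+\left[\frac{p^3}6+2p\,\zeta(-1,x)\right]t+\left[\frac{p^5}{60}-2p\,\zeta(-3,x)\right]t^2+\cO(t^3)\,.
\end{equation}
Substituting these into eqs.~\eqref{mult}, \eqref{Kq}, \eqref{dD} and \eqref{dK} yields the coefficients in the main text.

\section{Positivity of the Massless Coefficients}
\label{appB}

\noindent{\em Hypermultiplet}

For $\epsilon>0$ we have $\omega^{-1}\le1-2\epsilon+3\epsilon^2$ and $\omega^{-2}\ge1-4\epsilon$. Since $2\ln\nu\le\nu-1/\nu$, we also have $v\le1/\nu\le1-\epsilon+\epsilon^2$. Inserting these bounds in eq.~\eqref{sH} gives
\begin{equation}
5760\,s_2^H\ge100\,\epsilon^2+\epsilon^3R(\epsilon)\,,
\end{equation}
where
\begin{equation}
\begin{split}
R&=584+394\epsilon-304\epsilon^2-392\epsilon^3-16\epsilon^4+88\epsilon^5+30\epsilon^6+3\epsilon^7\\
&=(\epsilon^2-2)^2\left(3\epsilon^3+30\epsilon^2+100\epsilon+104\right)+\left(168-6\epsilon-8\epsilon^2-4\epsilon^3\right).
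\end{split}
\end{equation}
For $\epsilon\le2$ the last bracket is at least $92$. For $\epsilon\ge2$ we have $(\epsilon^2-2)^2\ge4$, so the first product exceeds the negative terms. Hence $s_2^H>0$.

\medskip\noindent{\em Gauge multiplet}

Let $x=\omega-1>0$. We use $v\ge1-x/2$ and the identities
\begin{equation}
\frac1\omega=1-x+\frac{x^2}\omega\,,\qquad\frac1{\omega^2}=1-2x+x^2\left(\frac2\omega+\frac1{\omega^2}\right).
\end{equation}
Eq.~\eqref{sG} then gives $5760\,\bar s_2^G\ge x^2\left[C(x)+50/\omega\right]$, where
\begin{equation}
C=186+x(x-2)(3x-22)=\left(x-\tfrac{16}3\right)^2(3x+4)+\tfrac43x+\tfrac{650}9>72\,.
\end{equation}
This settles the case $\chi_F=0$.

For $\chi_F=1$ we have $0<\beta<1$, and by eq.~\eqref{dDexp} we must subtract $384(\beta-\beta^5)$. If $x\le2$, then $C+50/\omega>202$, whereas
\begin{equation}
384(\beta-\beta^5)\le1536(1-\beta)=768\,\epsilon^2\le192\,x^2\,.
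\end{equation}
If $x\ge2$, then $x^2C>288$, whereas $\beta-\beta^5\le4\cdot5^{-5/4}<\frac34$. In both cases $s_2^G>0$.

\section{The Bulk Divergence}
\label{appC}

For an operator $-\nabla^2+E$ on a line bundle of curvature ${\cal B}$ over a surface, the heat kernel at a smooth point is \cite{Vassilevich}
\begin{equation}\label{local}
\frac1{4\pi t}\left\{1+\left(\frac\cK3-E\right)t+\left[\frac{\cK^2}{15}-\frac{\cK E}3+\frac{E^2}2-\frac{{\cal B}^2}6+\nabla^2\left(\frac\cK{15}-\frac E6\right)\right]t^2+\cdots\right\}.
\end{equation}
Define $\sigma=\frac12\ln w=\phi_0-\phi$, $p=(\sigma')^2$ and $h=\frac12(w^{-2}-1)$. Let $B=F_{\theta\varphi}/f$. Direct differentiation on $\Sigma$ gives
\begin{equation}
\nabla^2\sigma=h-2p\,,\qquad\cK=1+3h-2p\,,\qquad4B^2=1+2h\,,\qquad r^2W^2\,\Box\phi=-h\,.
\end{equation}
After rescaling the bosons by $\sqrt w$ and using eq.~\eqref{weitz}, the massive multiplet consists of:
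\begin{center}
\begin{tabular}{l|c|c|c}
 & multiplicity & $E$ & ${\cal B}$\\ \hline
neutral scalars (net of ghosts) & $4$ & $h-p$ & $0$\\
charged scalar & $2$ & $h-p+1$ & $2B$\\
internal vector components & $2$ & $\cK+p$ & $\cK$\\
fermions (each sign) & $-4$ & $\cK/2\pm B$ & $\cK/2\pm B$
\end{tabular}
\end{center}
The supertraces $\Str1$ and $\Str E=6h-4p+2-2\cK$ vanish. The order-$t^2$ term in the braces of eq.~\eqref{local} therefore reduces to
\begin{equation}
\Str\!\left(\frac{E^2}2-\frac{{\cal B}^2}6\right)=3(h-p)^2+2(h-p)+1+2\cK p+p^2-4B^2=3h^2\,.
\end{equation}
Integrating with $f\,\dd\theta=-\dd\ln w/\gamma$, we find
\begin{equation}
s_1^{M,\rm bulk}=\frac3{4(\omega-1)}\left[\frac{\omega^2-\omega^{-2}}4-\omega+\frac1\omega+\ln\omega\right],
\end{equation}
which is eq.~\eqref{bulk}. Its logarithmic term, $\frac34v$, matches that of eq.~\eqref{sM}, which was obtained independently from the spectrum.

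\end{document}
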